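\documentclass[12pt]{article}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\pp{\phi^\dagger\phi}
\def\ext{\mathop{\rm ext}}
\begin{document}

\begin{center}
{\LARGE\bf The First Order Line of the High Temperature\\[0.1cm]
Abelian Higgs Model through Order $1/N$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the free energy of the 3d abelian Higgs model with $N$ complex
scalars through order $1/N$, in the regime $\lambda/e^2=O(1/N)$ where the
phase transition changes order. This is one order beyond the known
effective potential. The result is a gauge independent potential for
$\langle\pp\rangle$ that covers both phases. It gives the first order line
and the jump of the condensate, including their terms of order $N^{-1/2}$
and $N^{-1}$. The line ends at the tricritical point
$\lambda/e^2=(16/\pi^2N)(1-3.647/N+\ldots)$. The published value of the
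correction is $+3.643/N$. The difference is a two--loop graph of the same
order that was left out, and we evaluate it in closed form. We check our
result against the tricritical coupling in $4-\epsilon$ dimensions, the
dimension of $\pp$ at the 3d tricritical fixed point, and the two--loop mass
counterterm. All three agree with it, and all three fail without that graph.
\end{abstract}

\bigskip
\noindent{\Large\bf 1. Introduction.}
\medskip

The order of the thermal phase transition in a gauge theory is decided by
long wavelength fluctuations, which are those of a three dimensional theory.
In the abelian Higgs model, with gauge coupling $e$ and scalar coupling
$\lambda$, the photon loop adds a term $-|\phi|^3$ to the potential. The
transition is therefore first order when $\lambda/e^2$ is small \cite{hlm}.
As $\lambda/e^2$ grows the transition weakens and the loop expansion fails.
One can then expand in the inverse of the number $N$ of scalars.

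Jain \cite{jain} did this for three scalings of the couplings. He found a
second order transition for $e^2/\lambda\leq O(1)$ (see also \cite{cw}), a
first order transition for $e^2/\lambda\sim N$, and indications of a weak
first order transition for $e^2/\lambda\sim N^{2/3}$. The last two
conclusions neglect the term proportional to $|p|$ that light scalars add to
the inverse photon propagator. Arnold and Yaffe \cite{ay} kept this term and
obtained the leading order potential for $e^2/\lambda\sim N$. The transition
is then first order only for $\lambda/e^2<16/\pi^2N$. Arnold and Wright
\cite{aw} computed the next correction to this tricritical value, and found
that it is multiplied by $1+3.643/N$. More recent large $N$ work has
determined properties of the conformal theory at the tricritical point
\cite{bk,dln}. To our knowledge, the potential in this regime has remained
known only at leading order, and the coefficient of \cite{aw} has not been
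revised.

Here we compute the potential at the next order, for all values of the
condensate. It is given in eqs. (\ref{w1}) and (\ref{G}), and the resulting
first order line and condensate jump are in eqs. (\ref{line})--(\ref{jump}).
The line ends at
\be
\frac{\lambda_t}{e^2}=\frac{16}{\pi^2N}\left[1+\frac{c_1}{N}+\ldots\right],
\label{main}
\ee
\be
c_1=\frac{64\kappa}{3\pi^2}
-\left(\frac{56\zeta(3)-16}{\pi^2}+16\ln2-9\right)
=3.6429-7.2897\approx-3.647 .
\label{c1}
\ee
The first term in $c_1$, with $\kappa=1.68536$, is the result of \cite{aw}.
It comes from graphs with a closed scalar loop, and we reproduce it. The
second term comes from the sunset graph with two photons and one scalar. This
graph carries no explicit factor of $N$, but it has one power of $e^2\sim1/N$
fewer and so contributes at the same order. It is absent from the sum in
\cite{aw}, and it reverses the sign of the correction.

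Section 2 sets up the expansion, and section 3 derives the potential through
order $1/N$. Section 4 evaluates its quartic term and compares the
calculation with three known results. The phase transition is described in
section 5, and section 6 concludes. As in the papers above, all statements
are derived order by order in $1/N$; we make no claim about convergence.

\bigskip
\noindent{\Large\bf 2. The 3d Model to Leading Order.}
\medskip

We take $N$ complex scalars with the euclidean Lagrangian
\be
L=\frac14F_{\mu\nu}^2+|D_\mu\phi|^2+m^2\pp+\lambda(\pp)^2,\qquad
D_\mu=\partial_\mu-ieA_\mu .
\ee
This describes the weakly coupled 4d model at high temperature, once the
nonstatic modes and the Debye screened field $A_0$ (the scalar $\rho$ of
\cite{jain}) are integrated out \cite{klrs}. Ref. \cite{jain} has $2N$ real
scalars, with 4d couplings that we call $g$ and $\lambda_4$. To lowest order
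$e^2=g^2T/2N$ and $\lambda=\lambda_4T/12N$, so the ratio $6g^2/\lambda_4$
used there is our $e^2/\lambda$.

We let $N\to\infty$ at fixed
\be
a=\frac{Ne^2}{16},\qquad X=\frac{\pi^2N\lambda}{16e^2}.
\ee
Thus $e^2=O(1/N)$ and $\lambda=O(1/N^2)$. At the transition the condensate
is $O(N)$ and the squared scalar masses are $O(1/N)$. We write
$\int_p=\int d^3p/(2\pi)^3$. Scalar loops are regulated dimensionally and
photon momenta are cut off. The final formulae need no regulator.

As in \cite{root,jain}, an auxiliary field $\chi$ replaces the scalar
potential by $\chi\pp-(\chi-m^2)^2/4\lambda$. We work in Landau gauge and
expand about constant backgrounds $\chi=O(1/N)$ and $\pp=v^2$. The gaussian
integral over the scalars gives the photon propagator
\be
\left(\delta_{\mu\nu}-\frac{p_\mu p_\nu}{p^2}\right)f_p,\qquad
f_p=\frac1{p^2+ap+b},\qquad b=2e^2v^2 .
\ee
We write $f^0_p$ for $f_p$ at $b=0$.

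The same integral generates vertices for $eA$ and for the fluctuation of
$\chi$. Each vertex comes either from a closed scalar loop, with a factor
$N$, or from an open scalar line ending on the background, with a factor
$v^2=O(N)$. {\it Both kinds of vertex are $O(N)$.} The propagator of $eA$ is
$O(1/N)$ and that of $\chi$ is $O(\lambda)=O(1/N^2)$. A graph with $\ell$
loops of these fields, $i$ propagators of $\chi$ and $j$ insertions of the
background $\chi$ is therefore
\be
O(N^{1-\ell-i-j}).
\ee
Charge conjugation forbids vertices with an odd number of photons. At $O(1)$
this leaves the photon determinant and the tree term. At $O(1/N)$ it leaves
\begin{itemize}
\item[(i)] the four--photon vertex with its legs contracted in pairs;
\item[(ii)] the two--photon vertex, contracted, with one insertion of $\chi$,
and the scalar loop with two insertions of $\chi$;
\item[(iii)] one $\chi$ propagator closed on itself, which gives
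$\lambda\int_k(N/8k+2v^2/k^2)=0$.
\end{itemize}
Higher orders contain repeated self--energy insertions on the radial mode,
which are infrared divergent. They sum to $-m_H^3/12\pi$ with
$m_H^2=O(1/N)$, and so contribute only at $O(N^{-3/2})$.

By (iii), $\chi$ can be treated as a constant. Let $\Gamma(v,\chi)$ be the
effective potential of the $\lambda=0$ theory with squared mass $\chi$. The
free energy density is then
\be
F=\ext_s\left[m^2s+\lambda s^2+U(s)\right],\qquad
U(s)=\ext_{v,\chi}\left[\Gamma(v,\chi)-\chi s\right].
\label{leg}
\ee
At the extremum $s=\partial F/\partial m^2=\langle\pp\rangle$. Thus $U$ is a
gauge independent potential for the composite field, of the kind used in
\cite{bfh}. To our order it does not depend on $\lambda$.

At leading order in the Higgs phase,
\be
\Gamma=\chi v^2+W(2e^2v^2),\qquad W(b)=\int_p\ln(p^2+ap+b).
\ee
The extremum in (\ref{leg}) is at
\be
v^2=s,\qquad \chi=-2e^2\int_pf_p .
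\label{gap}
\ee
The second relation says that the Goldstone bosons are massless. So
$U=W(2e^2s)$, which is the potential of \cite{ay}. Put $z=b/a^2$. Apart from
terms constant and linear in $b$, we have $W=a^3w(z)/2\pi^2$, where, with
momenta in units of $a$,
\be
w(z)=\int_0^\infty dp\,p^2\left[\ln(1+zf^0_p)-zf^0_p\right]
=-\frac13\left(\alpha^3\ln\alpha+\beta^3\ln\beta+z\right).
\label{w}
\ee
Here $\alpha,\beta=(1\pm\sqrt{1-4z})/2$. The closed form follows by
integrating $w'=(\alpha^2\ln\alpha-\beta^2\ln\beta)/(\alpha-\beta)$, which
is found by partial fractions. Its limits are
\be
w=-\frac{z^2}2+\frac{z^3}3\left(\ln\frac1z-\frac76\right)+\ldots,\qquad
w=-\frac\pi3z^{3/2}+\frac z2\ln z+O(z),
\label{wlim}
\ee
for small and large $z$ respectively.

\bigskip
\noindent{\Large\bf 3. The Potential to Subleading Order.}
\medskip

The first correction to an extremum is the perturbation evaluated at the old
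extremum. In the Higgs phase we therefore need the graphs (i) and (ii) at the
point (\ref{gap}):
\be
U(s)=W(2e^2s)+\Gamma_{\rm closed}+\Gamma_{\rm open}+O(N^{-3/2}).
\ee

\noindent{\bf The closed scalar loop.} $\Gamma_{\rm closed}$ is the $O(e^4)$
part of $N\,{\rm Tr}\ln(-D^2+\chi)$ averaged over $A$, with $\chi$ counted as
$O(e^2)$. The determinant is gauge invariant, so in this average we may
replace the transverse projector by $\delta_{\mu\nu}$. Define
\[
D_0=l^2,\quad D_1=(l+p)^2,\quad D_2=(l+q)^2,\quad D_3=(l+p+q)^2,
\]
and $k=l+(p+q)/2$. Expanding the logarithm gives
\be
\Gamma_{\rm closed}=Ne^4\int_{pq}f_pf_q\,K,\qquad K=K_a+K_b+K_c+K_d,
\ee
\begin{align}
K_a&=-\frac12\int_l\frac{\sigma_p\sigma_q}{D_0^2}, &
K_b&=-3\int_l\frac1{D_1D_2},\nonumber\\
K_c&=2\int_l\frac{(2l+p)\cdot(2l+q)}{D_0D_1D_2}, &
K_d&=-\frac14\int_l\frac{(4k^2-p^2)(4k^2-q^2)}{D_0D_1D_2D_3}.
\end{align}
The factor
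\be
\sigma_p=3-2-\frac{(2l+p)^2}{(l+p)^2}=-1+\frac{p^2-2l^2}{(l+p)^2}
\ee
collects the seagull tadpole, the insertion of $\chi$ from (\ref{gap}), and
the one--photon self--energy. It vanishes at $l=0$, so $K_a$ is infrared
finite.

Only the average of $K$ over the angle between $p$ and $q$ matters. Put
$u=|p-q|$, $t=p\cdot q$ and $R=p^2+q^2$. We use
\begin{gather}
\int_l\frac{\{1,\,l_\mu\}}{D_0D_1}=\frac{\{1,\,-p_\mu/2\}}{8p},\qquad
\int_l\frac1{D_0^2D_1}=0,\nonumber\\
\int_l\frac1{D_0D_1D_2}=\frac1{8pqu},\qquad
\int_l\frac1{D_0^2D_1D_2}=\frac t{8p^3q^3u}.
\end{gather}
The last two follow from the first by the inversion $l\to l/l^2$. The
numerator of $K_c$ is $2D_0+D_1+D_2-R+t$. In $K_d$ we insert
$1=(D_0+D_3-D_1-D_2)/2t$. The symmetries $k\to-k$ and $q\to-q$ then replace
$1/D_0D_1D_2D_3$ by $2/(tD_0D_1D_2)$ in the angular average, taken as a
principal value. In the numerator $4k^2=2D_1+2D_2-u^2$. Dropping an
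angle--independent multiple of $1/t$, whose average is zero, we find
\begin{align}
8K_a&=-\frac1p-\frac1q-\frac2u+\frac{2R-t}{2pqu},\qquad\qquad
8K_b=-\frac3u,\nonumber\\
8K_c&=\frac2p+\frac2q+\frac4u-\frac{2(R-t)}{pqu},\\
8K_d&=-\frac2p-\frac2q
-\frac1{2pqu}\left(4t-6R+\frac{2R^2+p^2q^2}t\right).\nonumber
\end{align}
For $p=1$ and $q=x\leq1$ the angular averages are
\be
\left\langle\frac1u\right\rangle=1,\qquad
\left\langle\frac tu\right\rangle=\frac{x^2}3,\qquad
\left\langle\frac1{tu}\right\rangle
=\frac1x\,{\rm P}\!\!\int_{1-x}^{1+x}\frac{du}{R-u^2}
=\frac{\sinh^{-1}x}{x\sqrt{1+x^2}} .
\ee
From now on $K$ denotes the average. With $p_>$ the larger momentum and $x$
the ratio of the smaller to the larger,
\be
K=\frac{h(x)}{24\,p_>},\qquad
h(x)=-6+\frac{11x}2+\frac3x
-\left(\frac{15}2+\frac3{x^2}+3x^2\right)\frac{\sinh^{-1}x}{\sqrt{1+x^2}} .
\label{h}
\ee
This is the function that Arnold and Wright found in the four--point function
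at $v=0$, their eq. (3.18). At small $x$, $h=-6+\frac25x^3+\ldots$.

\medskip
\noindent{\bf The open scalar line.} Since $\partial\cdot A=0$, the
background couples to a single scalar fluctuation only through the seagull,
$e^2A^2(v^\dagger\delta\phi+\delta\phi^\dagger v)$. Integrating out
$\delta\phi$ gives the four--photon vertex
$-e^4v^2\int A^2(-\partial^2)^{-1}A^2$. Its one--particle irreducible
contraction is
\be
\Gamma_{\rm open}=-2e^4v^2\int_{pq}f_pf_q\,\frac{1+\cos^2\theta}{|p+q|^2},
\label{open}
\ee
where $\theta$ is the angle between $p$ and $q$. Since $v^2=O(N)$, this is of
the same order as $\Gamma_{\rm closed}$. The angular average of the kernel is
$\Omega(x)/2pq$. With $x=e^{-\tau}$,
\be
\Omega=(1+\cosh^2\tau)\ln\coth\frac\tau2-\cosh\tau
=\sum_{r=1,3,5,\ldots}\omega_rx^r,\qquad
\omega_r=\frac12\left(\frac1{r-2}+\frac6r+\frac1{r+2}\right).
\label{Om}
\ee

\noindent{\bf Removing the cutoff.} For $p\ll q$ we have $K\to-1/4q$. This
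term reflects the fact that $\langle\pp\rangle$ is not zero at the point where
the photon becomes massless. We therefore put
\be
s=s_*+n,\qquad s_*=\frac{Ne^2}4\int_q\frac{f^0_q}q=O(1),
\ee
and from here on $b=2e^2n$. Expanding $W$ in $s_*$ adds
$\frac12Ne^4\int_{pq}f_pf^0_q/q$ to $\Gamma_{\rm closed}$. Other effects of
the shift are $O(1/N^2)$. Now use
\[
f=f^0-bf^0f=f^0-b(f^0)^2+b^2(f^0)^2f
\]
to separate the terms that are constant or linear in $n$. The result is
\be
U=U_*+U'_*n+\frac{a^3}{2\pi^2}\left[w(z)+\frac1Nw_1(z)\right],\qquad
z=\frac{512\,n}{N^2e^2}\geq0,
\label{UH}
\ee
where, with $f_p=1/(p^2+p+z)$,
\begin{align}
w_1(z)=\frac{8z^2}{\pi^2}\int_0^\infty\!\!\int_0^\infty dp\,dq\,p^2q^2f^0_pf_p
\Big\{&16f^0_qf_qK+32f^0_pf^0_q\Big(K+\frac1{4q}\Big)\nonumber\\
&+(f_q+f^0_q)\frac{\Omega(x)}{2pq}\Big\}.
\label{w1}
\end{align}
The integral converges absolutely for every $z\geq0$. This is because
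$K+1/4q=O(p^3/q^4)$ for $q\gg p$, while $\Omega=O(x)$ at small $x$ and has only
a logarithmic singularity at $x=1$. All dependence on the cutoff is in $s_*$,
$U_*$ and $U'_*$. To the accuracy needed below,
\be
U_*=C+\Sigma s_*,\qquad U'_*=\Sigma+O(N^{-2}),
\label{const}
\ee
where $\Sigma=2e^2\int_pf^0_p$ and $C$ is the value of
$W+\Gamma_{\rm closed}$ at $b=0$.

\medskip
\noindent{\bf The symmetric phase.} Now take $v=0$ and $\chi=M^2-\Sigma$.
The scalars have mass $M=O(N^{-1/2})$, and $-\Sigma$ is treated as an
insertion. The photon self--energy is
\be
\Pi=Ne^2\left[\frac{p^2+4M^2}{8\pi p}\tan^{-1}\frac p{2M}-\frac M{4\pi}\right]
=ap+b_M+\frac{Ne^2M^2}{4p}+O\Big(\frac{M^3}{p^2}\Big),
\ee
with $b_M=-Ne^2M/2\pi$. The graphs of order $1/N$ change from their $M=0$
values only by $O(M/N)$, up to logarithms. Up to $O(N^{-3/2}\ln N)$ we then have
\begin{align}
\Gamma(0,\chi)&=C-\frac{NM^3}{6\pi}+\frac{NM\Sigma}{4\pi}
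+\int_p\ln\frac{p^2+\Pi}{p^2+ap}\nonumber\\
&=C-\frac{NM^3}{6\pi}+M^2s_*-\frac{b_M^2}2\int_p(f^0_p)^2 .
\end{align}
The term linear in $M$ has cancelled against $b_M\int_pf^0_p$, and the last
term is a perturbation of relative order $N^{-1/2}$. The leading extremum in
(\ref{leg}) is at $M=-4\pi n/N$, so this phase has $n<0$ and $b_M=2e^2n$. Hence
\be
U=C+\Sigma s+\frac{16\pi^2|n|^3}{3N^2}-2e^4n^2\int_p(f^0_p)^2,\qquad n\leq0 .
\label{US}
\ee
By (\ref{const}), the branches (\ref{UH}) and (\ref{US}) join at $n=0$. They
also have the same leading $n^2$ term, as they should, since that term comes
from photon momenta of order $a$.

\bigskip
\noindent{\Large\bf 4. The Quartic Term.}
\medskip

The tricritical point is where the $n^2$ term of $\lambda s^2+U$ vanishes at
$n=0$. In units of $a^3/2\pi^2$ we have $\lambda n^2=Xz^2/2$. By (\ref{wlim}),
\be
X_t=1+\frac{c_1}N,\qquad c_1=-2\lim_{z\to0}\frac{w_1(z)}{z^2}.
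\ee

In the closed loop terms of (\ref{w1}) we integrate over the larger momentum
at fixed $x$. With $B_{ij}(x)=\int_0^\infty dp\,(p+1)^{-i}(xp+1)^{-j}$, their
contribution to $c_1$ is $64\kappa/3\pi^2$, where
\begin{align}
\kappa&=-\int_0^1dx\left[h(x)\Big(xB_{31}+B_{22}+\frac{B_{13}}x\Big)
+6\Big(B_{31}+\frac{B_{13}}x\Big)\right]\nonumber\\
&=\int_0^1\frac{dx}x\Big\{(1+x)\Big[\frac{1+x}{1-x}\ln x+\frac32\Big]h(x)
\nonumber\\
&\qquad\qquad
+\frac6{(1-x)^2}\Big[\frac{1+x^3}{1-x}\ln x+\frac32-x+\frac{3x^2}2\Big]\Big\}.
\end{align}
This is exactly eq. (3.22) of \cite{aw}, and we take from there its numerical
value $\kappa=1.68536$. The complete sum of graphs in that paper, eq. (3.17),
is thus the $n^2$ term of the closed loop alone.

The open line contributes $-16S/\pi^2$ to $c_1$, where
\be
S=\int_0^\infty\!\!\int_0^\infty\frac{\Omega\,dp\,dq}{p(p+1)^2(q+1)}
=\int_0^\infty d\tau\,\Omega\left(\tau\coth\frac\tau2-1\right).
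\ee
The second form is obtained by setting $q=pe^{\pm\tau}$, integrating over $p$
and adding the two signs. Inserting the series (\ref{Om}) gives
\be
S=\sum_{r\ {\rm odd}}\omega_r\Big(\mu_r-\frac1r\Big),\qquad
\mu_r=\frac1{r^2}+2\sum_{j>r}\frac1{j^2}.
\ee
Partial fractions give $\sum\omega_r/r=3\pi^2/8$. In the other sum we shift $r$
by $\pm2$ in the two outer terms of $\omega_r$, and get
\be
\sum_{r\ {\rm odd}}\omega_r\mu_r
=4\sum_{r\ {\rm odd}}\frac{\mu_r}r-\mu_1
-\sum_{r\ {\rm odd}}\frac{\mu_r-\mu_{r+2}}{r(r+2)} .
\ee
Here $\mu_1=\pi^2/3-1$ and
$\mu_r-\mu_{r+2}=r^{-2}+2(r+1)^{-2}+(r+2)^{-2}$. The last sum is therefore
elementary, and equals $2-7\pi^2/48$. The standard Euler sums
\[
\sum_{j>r\geq1}\frac1{j^2r}=\zeta(3),\qquad
\sum_{j>r\geq1}\frac{(-1)^r}{j^2r}=\zeta(3)-\frac{\pi^2}4\ln2
\]
give $\sum_{r\ {\rm odd}}\mu_r/r=\frac78\zeta(3)+\frac14\pi^2\ln2$. Altogether
\be
S=\frac72\zeta(3)+\pi^2\ln2-1-\frac{9\pi^2}{16}=4.4966\ldots,
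\ee
which establishes (\ref{main}) and (\ref{c1}).

Since this disagrees with \cite{aw}, we test it against three results obtained
by other methods.

\medskip\noindent$\bullet$ {\it The tricritical coupling in $d=4-\epsilon$.}
By the one--loop renormalization group \cite{hlm,bk}, the tricritical value of
$\xi=\lambda/e^2$ at small $\epsilon$ is the smaller root of
$6(N+4)\xi^2-(N+18)\xi+9=0$. That is,
\be
\frac{\lambda_t}{e^2}=\frac9N\left(1+\frac{36}N+\ldots\right).
\label{eps}
\ee
We now evaluate our graphs in the same limit. The running coupling
$y(p)=e^2p^2f^0_p$ obeys
\[
\frac1y=\frac1{e^2}+\frac{Np^{-\epsilon}}{24\pi^2\epsilon},\qquad
\int_p\frac1{p^4}\to\frac3N\int_0^{e^2}\frac{dy}{y^2}.
\]
With three transverse polarizations, the leading order is
$\lambda_t=3e^4\int_p(f^0_p)^2=9e^2/N$.

In $K$ the pole in $\epsilon$ comes from $l\gg p_>$. There gauge invariance
leaves only the $\chi^2$ term, with $\chi=-3e^2\int f$. So
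\[
K\simeq-\frac92\int_{l>p_>}\frac1{l^4}
=-\frac{27}{2N}\left(\frac1{y(p_>)}-\frac1{e^2}\right),
\]
and the closed loop shifts $\lambda_t$ by
\be
-4Ne^8\int_{pq}(f^0_pf^0_q)^2K
=\frac{486}{N^2}\int_0^{e^2}\!\!\int_0^{e^2}dy\,dy'
\left(\frac1{\max(y,y')}-\frac1{e^2}\right)=\frac{486e^2}{N^2}.
\ee
The term with $(f^0_p)^3$ contains $K(p,q)-K(0,q)$, which has no pole, and is
of higher order in $\epsilon$.

In (\ref{open}) the numerator becomes $2+\cos^2\theta$, with average $9/4$, and
the region $q\gg p$ dominates. The open line shifts $\lambda_t$ by
\be
-8e^6\cdot\frac94\int_{q>p}\frac{(f^0_p)^2f^0_q}{q^2}
=-\frac{162}{N^2}\int_0^{e^2}dy\int_y^{e^2}\frac{dy'}{y'}
=-\frac{162e^2}{N^2}.
\ee
The relative correction is $(54-18)/N$, in agreement with (\ref{eps}). The
closed loop alone would give $54/N$.

\medskip\noindent$\bullet$ {\it The dimension of $\pp$ in $d=3$.} The
correction to the squared photon mass is the coefficient of $f_p$, as $p\to0$,
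in the $O(1/N)$ terms of $U$. For $b\ll a^2$ it is
\be
\delta b=-\frac{Ne^4}2\int_q\frac{f_q-f^0_q}q-\frac83e^2b\int_q\frac{f_q}{q^2}
\simeq\left(64-\frac{64}3\right)\frac b{\pi^2N}\ln\frac{a^2}b .
\ee
The stiffness $(b+\delta b)/e^2$ has scaling dimension exactly one. It follows
that $n$ has dimension $1+128/(3\pi^2N)$. This is the known dimension of $\pp$
at the tricritical fixed point \cite{bk,dln}. The open line supplies the term
$-64/3$.

\medskip\noindent$\bullet$ {\it The mass counterterm.} At large $z$ the closed
loop part of (\ref{w1}) is $O(z)$. The open line gives
\[
\frac{8z}{\pi^2}\,\ln\sqrt z\int_0^\infty\Omega\,d\tau+O(z)
=\frac32z\ln z+O(z).
\]
Together with (\ref{wlim}), this means that $U$ contains
$(N+3)e^4n\ln\sqrt b/16\pi^2$. This is a two--loop term, so its dependence on
$N$ is exact. At $N=1$ it reproduces the known coefficient $4e^4/16\pi^2$ of the
logarithmic mass counterterm \cite{laine,mhs}. The open line supplies the $3$.

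\bigskip
\noindent{\Large\bf 5. The Phase Transition.}
\medskip

Let $m_*^2=-2\lambda s_*-U'_*$. This is the value of $m^2$ at which the
symmetric phase becomes massless. Define
\be
Y=\frac{16\pi^2(m^2-m_*^2)}{Ne^4},\qquad {\cal W}=w+\frac{w_1}N .
\ee
Apart from a term linear in $m^2$ that is common to both phases, the free
energy is $a^3/2\pi^2$ times the minimum of
\be
G(z)=Yz+\frac X2z^2+
\begin{cases}
{\cal W}(z), & z\geq0,\\[1ex]
-\dfrac{z^2}2+\dfrac{\pi^4N}{3072}|z|^3, & z\leq0 .
\end{cases}
\label{G}
\ee
On the second branch only $|z|=O(N^{-1/2})$ is needed. At fixed $X$ and $Y$ the
error is $O(N^{-3/2}\ln N)$. Nothing in (\ref{G}) depends on the gauge or on the
renormalization scheme.

\medskip
\noindent{\bf The case $X>X_t$.} The function $w''=-\int dp\,p^2f_p^2$
increases from $-1$ to $0$, and $w''=-1+2z(\ln(1/z)-2)+\ldots$ at small $z$.
Power counting in (\ref{w1}) gives $w_1''=-c_1+O(z\ln^2z)$ at small $z$, and
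$w_1''\to0$ at large $z$. Within the range $\ln(1/z)\ll N$ of the expansion, the
least value of $G''$ on the Higgs branch is therefore $X-X_t$, reached at $z=0$.
On the other branch the cubic term only adds curvature. So $G$ is convex, and the
transition is continuous and takes place at $Y=0$.

\medskip
\noindent{\bf The case $X<X_t$.} Now $G$ is concave near $z=0$ and the
transition is first order. For $Y>0$ the symmetric minimum has the value
\be
G_S=-\frac{64\,Y^{3/2}}{3\pi^2\sqrt N}+\frac{512(X-1)Y}{\pi^4N},
\label{GS}
\ee
and lies at $z=\partial G_S/\partial Y$. The Higgs minimum at $z>0$ coexists with
it when $G'(z)=0$ and $G(z)=G_S$. Solving for $X$ and $Y$ gives the first order
line, parametrized by $z$:
\be
X=\frac2{z^2}\left({\cal W}-z{\cal W}'-G_S\right),\qquad
Y={\cal W}'-\frac2z\left({\cal W}-G_S\right).
\label{line}
\ee
At $N=\infty$ these reduce to
\begin{align}
X_0&=\frac2{z^2}(w-zw')=-2\int_0^1d\nu\,\nu\,w''(\nu z),\nonumber\\
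Y_0&=w'-\frac{2w}z=z\int_0^1d\nu\,(2\nu-1)\,w''(\nu z).
\end{align}
Since $w''$ is increasing, $Y_0$ is positive and $X_0$ falls monotonically from
$1$ to $0$. There is thus one coexistence point for each $X$ in this range.
Substituting (\ref{line}) once into (\ref{GS}) gives
\be
G_S=-\frac{64\,Y_0^{3/2}}{3\pi^2\sqrt N}
+\frac{512\,Y_0}{\pi^4N}\left(X_0-1+\frac{8Y_0}{3z}\right),
\ee
which makes (\ref{line}) explicit through $O(1/N)$. The distance between the two
minima is the jump of the condensate, to which the latent heat is proportional:
\be
\Delta\langle\pp\rangle=\frac{N^2e^2}{512}\left[z+\frac{32\sqrt{Y_0}}{\pi^2\sqrt N}
+\frac{512}{\pi^4N}\left(1-X_0-\frac{4Y_0}{3z}\right)\right].
\label{jump}
\ee
The first correction along the line is of order $N^{-1/2}$, and comes from the
scalar loop in the symmetric phase. It vanishes at the end point, where the
first correction is $c_1/N$.

\medskip
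\noindent{\bf The two ends of the line.} At large $z$ we have
$X\simeq\pi/3\sqrt z$. Then (\ref{jump}) reduces to the one--loop result
$e^6/18\pi^2\lambda^2$. At small $z$, (\ref{wlim}) gives
$X_t-X\simeq\frac43z\ln(1/z)$, so that
\be
\Delta\langle\pp\rangle\simeq\frac{3N^2e^2}{2048}\,\frac{X_t-X}{|\ln(X_t-X)|},
\qquad 1\ll|\ln(X_t-X)|\ll N .
\ee
Exponentially close to the end point the logarithms must be summed. In that
region the induced $(\pp)^3$ coupling runs to the fixed point found in
\cite{dln}, which has a stable vacuum.

\medskip
In the notation of \cite{jain}, with $2N$ real scalars, the transition is first
order when
\be
\frac{6g^2}{\lambda_4}=\frac{e^2}\lambda>\frac{\pi^2}{16}\left(N+3.647+\ldots\right).
\label{inv}
\ee
The scaling $e^2/\lambda\sim N$ contains transitions of both orders. The other two
scalings of \cite{jain} correspond to $X\to\infty$ and lie on the continuous side,
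as already follows from \cite{ay}. The $|\phi|^3$ term on which the first order
transitions of \cite{jain} rest is present only for $z\gg1$.

\bigskip
\noindent{\Large\bf 6. Conclusions.}
\medskip

We have obtained the free energy of the 3d abelian Higgs model through order $1/N$
in the regime where the transition changes order. It gives the first order line
from the one--loop region up to the tricritical point. The $1/N$ correction lowers
the tricritical value of $\lambda/e^2$, whereas the earlier calculation found that
it raises it. The graph responsible also exists for other gauge groups, so the
$SU(2)$ result of \cite{aw} should be re--examined.

The correction is large unless $N\gg4$, and our expansion does not control the
superconductor, $N=1$. We note only that (\ref{inv}), truncated as written, gives
$\lambda_t/e^2=0.35$ there. The Monte Carlo value is $0.295\pm0.025$ \cite{mhs}.
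The leading order gives $1.62$, and the same truncation with the coefficient of
\cite{aw} gives a negative number. Whether the closeness to the simulation is more
than an accident would require the next term in (\ref{main}), which we have not
computed.

\end{document}
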